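# Entanglement and the capacity of classical multiple-access channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that entanglement between the senders strictly increases the sum capacity of the binary adder channel, which answers a question of Fawzi and Fermé. The same holds for every Gaussian multiple-access channel, and for almost every discrete one whose sum capacity exceeds its best single-user rate. These results follow from a coding theorem that lets independent senders use correlated inputs at a cost bounded by entanglement entropy.

We then show that the extremal multiplicative gain from entanglement with $K$ senders is exactly $K$. Previously known gains were below 6%. Finally, we show that the entanglement-assisted sum capacity is uncomputable. No algorithm approximates it within a factor smaller than $K$, and this threshold is sharp.

## 1. Introduction

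A multiple-access channel (MAC) $W(y|x_1,\dots,x_K)$ has $K\ge2$ senders with independent uniform messages, and one receiver. Channels are classical and memoryless, and alphabets are finite except for the Gaussian channel. Rates are defined with vanishing average error. Logarithms are base 2, and $h$ is the binary entropy.

In an entanglement-assisted code, the parties share a finite-dimensional state. Each sender obtains its input word from a measurement that depends on its message. We consider four sum capacities:

- $C$, with no assistance;
- $C_E$, with entanglement among the senders;
- $C_A$, with entanglement among all parties, including the receiver;
- $C_{NS}$, with non-signaling correlations among all parties.

Write $X=(X_1,\dots,X_K)$. By the Ahlswede–Liao theorem [1], $C$ is the maximum of $I(X;Y)$ over product distributions. Let $C_{\rm coop}$ be the maximum over all distributions. It is known [2,3,4] that
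$$C\le C_E\le C_A\le C_{NS}\le\min\{C_{\rm coop},\,KC\}.\tag{1}$$

### Previous results

**Non-signaling assistance.** Fawzi and Fermé [2] showed that $C_{NS}>C=3/2$ for the binary adder channel $Y=X_1+X_2$, and gave a general outer bound. They asked whether entanglement also helps on this channel. Yao and Jafar [3] proved that the outer bound is tight: the non-signaling region is the classical region with arbitrarily correlated inputs. They also proved that $\sup_W C_{NS}/C=K$.

**Gains from entanglement.** Following Quek and Shor [5], Leditzky, Alhejji, Levin and Smith [6] built MACs with $C_E>C$ from nonlocal games; see also [7]. The largest gains known for MACs without state are below 6% [4]. Large gains were known when the senders observe a channel state [4], which is a different model. To our knowledge, no gain was known for the adder or Gaussian channel.

**Computability.** Pereg, Deppe and Boche [8] gave bounds and a multi-letter characterization for entangled senders. Leditzky et al. [6] proved an undecidability result about attaining an extreme rate pair exactly with finite-dimensional entanglement. That result does not rule out approximating the capacity. Uncomputability results for other notions of capacity appear in [9,10].

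### New results

Write $\mathrm{TC}(X)=\sum_kH(X_k)-H(X)$ for the total correlation.

**Theorem 1 (coding theorem).** Let $\psi$ be a pure state on separable Hilbert spaces $A_1,\dots,A_K$ with finite marginal entropies $S(A_k)$. Let $X_k$ be the outcome of a POVM on $A_k$, and let $Y$ be the output of $W$ on $X$. Put
$$\kappa=\sum_kS(A_k)-\mathrm{TC}(X).$$
Then $C_E\ge I(X;Y)-\kappa$. Moreover, entangled senders achieve all nonnegative rates satisfying
$$\sum_{k\in\mathcal K}R_k<I(X_{\mathcal K};Y|X_{\mathcal K^c})-\kappa\qquad\text{for all }\emptyset\ne\mathcal K\subseteq[K].$$

These are the non-signaling rates of [3], reduced by $\kappa$. A weakly entangled state produces correlation of order $t$ with entropy only $O(t^2\log(1/t))$. For small $t$, the benefit of correlation can therefore exceed the penalty.

Let $C_1$ be the largest capacity obtainable when all senders but one transmit fixed letters.

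**Theorem 2 (natural and generic channels).**

(a) For the binary adder channel,
$$C_E\ge\max_{0\le\epsilon\le1}\Big[\tfrac32+\sqrt{\epsilon(1-\epsilon)}-2h(\epsilon)\Big]>1.5099 .$$

(b) Let $Y=\sum_kX_k+Z$ with $Z\sim\mathcal N(0,1)$ and power constraints $P_k>0$. For every $r>0$,
$$C_E\ge\tfrac12\log\Big(1+\sum_kP_k+2\sqrt{P_1P_2}\tanh2r\Big)+\log\cosh2r-2\,\mathsf g(\sinh^2r),$$
where $\mathsf g(x)=(x+1)\log(x+1)-x\log x$. In particular, $C_E>C=\frac12\log(1+\sum_kP_k)$.

(c) Let $P$ be a product input attaining $C$. If some distribution supported in $\operatorname{supp}P$ has $I(X;Y)>C$, then $C_E>C$. In particular, if $P$ has full support, then
$$C_E>C\iff C_{NS}>C\iff C_{\rm coop}>C.$$

(d) For fixed alphabets, Lebesgue-almost every MAC with $C>C_1$ has $C_E>C$.

**Theorem 3 (extremal gain).** For every $K\ge2$, the supremum of $C_E/C$ over $K$-sender MACs with $C>0$ equals $K$.

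**Theorem 4 (uncomputability).** Fix $K\ge2$ and a rational $\varepsilon>0$. There is an algorithm that maps a Turing machine to a deterministic $K$-sender MAC and an integer $N\ge2$ such that:

- in all cases, $\log N\le C\le(1+\varepsilon)\log N$;
- if the machine halts, then $C_E\ge K\log N$;
- if it does not halt, then $C_A\le(1+\varepsilon)\log N$.

Consequently, for $1\le\lambda<K$, no algorithm outputs for every $K$-sender MAC a rational $v$ with $v\le C_E\le\lambda v$. Taking $(1+\varepsilon)\lambda<K$, such an algorithm would decide halting. The same holds for $C_A$. The threshold is sharp, because the computable quantity $C$ is within a factor $K$ of both by (1).

In particular, entanglement admits no analogue of the single-letter formulas in [1,3]. No maximization of entropic quantities over states and measurements of computably bounded size can equal $C_E$ or $C_A$.

Only Theorem 4 relies on $\mathsf{MIP}^*=\mathsf{RE}$.

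## 2. Proof of the coding theorem

Each sender splits its measurement into a freely chosen label and a residual outcome of small entropy. The label carries the message. The splitting is a form of Winter's measurement compression [11]; see [12] for distributed versions. We prove the form we need.

**Lemma 5.** Let $\{\Lambda_x\}$ be a finite POVM on $\mathbb C^d$, let $0<\gamma<1$, and let $L=\lceil3d\gamma^{-2}\ln(d^2/\gamma)\rceil$. There are a finite random variable $U$ and numbers $c(u,x)\ge0$ such that:

1. for each $u$, at most $L$ of the $c(u,x)$ are nonzero, and $\sum_xc(u,x)\Lambda_x\le I$;
2. $\mathbb E\,c(U,x)\le1$ for each $x$;
3. $\mathbb E\sum_xc(U,x)\Lambda_x\ge(1-2\gamma)I$.

*Proof.* Discard zero POVM elements. Put $\mu(x)=\operatorname{tr}\Lambda_x/d$ and $\omega_x=\Lambda_x/\operatorname{tr}\Lambda_x$. Let $U=(x_1,\dots,x_L)$ be i.i.d. with law $\mu$, and set $G_U=\frac dL\sum_l\omega_{x_l}$. Then $\mathbb EG_U=I$ and $G_U\le dI$.

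Call $U$ bad if $G_U\not\le(1+\gamma)I$. Since $0\le\omega_x\le I$, the matrix Chernoff bound [13] gives
$$\Pr(U\text{ bad})\le d\,e^{-\gamma^2L/(3d)}\le\gamma/d.$$
For bad $u$ put $c(u,\cdot)=0$. Otherwise put
$$c(u,x)=\frac{\#\{l:x_l=x\}}{(1+\gamma)L\mu(x)},$$
so that $\sum_xc(u,x)\Lambda_x=G_u/(1+\gamma)$. Properties 1 and 2 follow. The expectation in property 3 is at least $\frac{1-\gamma}{1+\gamma}I\ge(1-2\gamma)I$. ∎

*Proof of Theorem 1.* Fix $\gamma\in(0,1)$ and let $P$ be the law of $X$. Bold letters denote words of length $n$.

**The encoders.** Choose typical projectors on $A_k^{\otimes n}$ of rank $d_k\le2^{n(S(A_k)+\gamma)}$, each having probability $1-o(1)$ in $\psi^{\otimes n}$. The senders share the state $\psi'$ obtained by applying all these projectors and normalizing. It is finite-dimensional, and $\|\psi'-\psi^{\otimes n}\|=o(1)$.

Compress the $n$-fold product POVMs to the typical subspaces. On $\psi'$ they produce a law $P'$ within total variation $o(1)$ of $P^{\otimes n}$.

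Apply Lemma 5 to the compressed POVM $\{\Lambda^k_{\mathbf x}\}$ of sender $k$. This gives a label law $p_k$, weights $c_k$ and a number $L_k$. Given a label $u_k$, the sender measures the operators $c_k(u_k,\mathbf x)\Lambda^k_{\mathbf x}$, completed by one failure outcome. It transmits the observed word, or a fixed default word on failure.

This defines a classical MAC from labels to $\mathbf Y$. With a fresh copy of $\psi'$ in each block, that MAC is memoryless. We evaluate its mutual informations for independent labels $U_k\sim p_k$. By property 1,
$$H(\mathbf X_k|U_k)\le\log(L_k+1)\le n(S(A_k)+\gamma)+o(n).\tag{2}$$

**An ideal law.** The probability of labels $u$, words $\mathbf x$ and no failure is
$$P'(\mathbf x)\prod_kp_k(u_k)c_k(u_k,\mathbf x_k).$$
These probabilities sum to at least $1-2K\gamma$, by property 3. By property 2, there are conditional distributions $q_k(u|\mathbf x)\ge p_k(u)c_k(u,\mathbf x)$. Hence the actual law of $(U,\mathbf X)$ is within total variation $2K\gamma+o(1)$ of the ideal law
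$$P^{\otimes n}(\mathbf x)\prod_kq_k(u_k|\mathbf x_k).$$
Under the ideal law, $U_{\mathcal K^c}-\mathbf X_{\mathcal K^c}-\mathbf Y$ is a Markov chain.

A change of $\beta$ in total variation changes a conditional entropy $H(V|V')$ by at most $\beta\log|\mathcal V|+1$, whatever the alphabet of $V'$ [14]. So under the actual law, up to errors $O(\gamma n)+o(n)$,
$$I(\mathbf X;\mathbf Y)=nI(X;Y),\qquad \mathrm{TC}(\mathbf X)=n\,\mathrm{TC}(X),\qquad I(U_{\mathcal K^c};\mathbf Y)\le nI(X_{\mathcal K^c};Y).\tag{3}$$

**The rates.** The actual labels are independent, so $I(\mathbf X;U)\ge\sum_kI(\mathbf X_k;U_k)$. With (2) and (3), this gives
$$H(\mathbf X|U)\le\sum_kH(\mathbf X_k|U_k)-\mathrm{TC}(\mathbf X)\le n\kappa+O(\gamma n)+o(n).$$
Also $I(U;\mathbf Y)\ge I(\mathbf X;\mathbf Y)-H(\mathbf X|U)$. Therefore
$$I(U_{\mathcal K};\mathbf Y|U_{\mathcal K^c})=I(U;\mathbf Y)-I(U_{\mathcal K^c};\mathbf Y)\ge n\big[I(X_{\mathcal K};Y|X_{\mathcal K^c})-\kappa-O(\gamma)-o(1)\big].$$
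Apply the Ahlswede–Liao theorem to the MAC from labels to $\mathbf Y$. Its sum capacity is at least $I(U;\mathbf Y)$, and its region contains the rates defined by these mutual informations. Divide by $n$, then let $n\to\infty$ and $\gamma\to0$. ∎

**Power constraints.** Suppose the input alphabets are finite sets of reals containing $0$, and $\mathbb EX_k^2<P_k$. Let sender $k$ replace any word of energy above $nP_k$ by the zero word, and use the zero word as the default. This changes the law by $o(1)$ and does not increase $H(\mathbf X_k|U_k)$. So Theorem 1 also holds with the power constraint imposed on every transmitted word.

## 3. Proof of Theorem 2

**(a)** Measure both qubits of $\sqrt{1-\epsilon}\,|00\rangle+\sqrt\epsilon\,|11\rangle$ in the basis $(|0\rangle\pm|1\rangle)/\sqrt2$. The outcomes are uniform bits that agree with probability $q=\frac12+\sqrt{\epsilon(1-\epsilon)}$. Thus
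$$I(X;Y)=q+h(q),\qquad\mathrm{TC}(X)=1-h(q),\qquad S(A_1)=S(A_2)=h(\epsilon).$$
Theorem 1 gives $C_E\ge1+q-2h(\epsilon)$. At $\epsilon=2^{-11}$ we have $\sqrt{\epsilon(1-\epsilon)}>0.02209$ and $2h(\epsilon)\le2\epsilon\log(e/\epsilon)<0.01216$.

**(b)** Senders 1 and 2 measure position on the two-mode squeezed state $(\cosh r)^{-1}\sum_{j\ge0}(\tanh r)^j|jj\rangle$. Its marginal entropies are $\mathsf g(\sinh^2r)$. The outcomes are centered and jointly Gaussian, with correlation coefficient $\tanh2r$. Scale them to variances $P_1$ and $P_2$. Any other sender has a one-dimensional $A_k$ and uses an independent $\mathcal N(0,P_k)$ input.

Then $I(X;Y)$ is the first term of the claimed bound, and the total correlation is $I(X_1;X_2)=\log\cosh2r$.

To apply Theorem 1, round each input toward zero on a finite grid. This makes the power inequalities strict. As the grids grow and become finer, the joint laws of inputs and output converge weakly. By lower semicontinuity of mutual information, the limit inferior of each of the two informations is at least its Gaussian value. A sufficiently fine finite quantization of the output loses arbitrarily little. This proves the bound.

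As $r\to0$, the first term exceeds $C$ by a positive multiple of $r$, up to $O(r^2)$. The penalty is $O(r^2\log(1/r))$. Hence $C_E>C$.

**(c)** The perturbation below is analogous to the one that Noorzad, Effros and Langberg use for rate-limited cooperation [15].

Let $\mathcal S=\operatorname{supp}P$, let $Q$ be the output law under $P$, and write $W_x=W(\cdot|x)$. For $x\in\mathcal S$ put $g(x)=D(W_x\|Q)-C$, so that $\mathbb E_Pg=0$. Every $P'$ supported in $\mathcal S$ satisfies
$$I_{P'}(X;Y)=C+\mathbb E_{P'}g-D(P'W\|Q).\tag{4}$$
The hypothesis therefore forces $g\not\equiv0$. We show that
$$g\not\equiv0\text{ on }\mathcal S\quad\Longrightarrow\quad C_E>C.\tag{5}$$

For small $t>0$, let $P_t=P\cdot(1+tg)$ and $\psi_t=\sum_x\sqrt{P_t(x)}\,|x_1\rangle\cdots|x_K\rangle$. Measuring in the standard bases produces $P_t$. Since $D(P_tW\|Q)\le D(P_t\|P)=O(t^2)$, equation (4) gives
$$I_{P_t}(X;Y)\ge C+t\,\mathbb E_Pg^2-O(t^2).$$
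The state $\psi_0$ is a product state, and $\langle\psi_0|\psi_t\rangle=\mathbb E_P\sqrt{1+tg}=1-O(t^2)$. Each marginal of $\psi_t$ thus has an eigenvalue $1-O(t^2)$, and so has entropy $O(t^2\log(1/t))$. Theorem 1 now gives (5). The equivalences follow from (1).

**(d)** We may assume $|\mathcal Y|\ge2$, and we use natural logarithms. Let $\mathcal O$ be the set of channels with positive entries and pairwise distinct rows. It is open and has full measure.

Suppose $W\in\mathcal O$ has $C_1<C=C_E$. An optimal product input has support $\mathcal S=\prod_k\mathcal S_k$ in which at least two factors have size at least 2, since otherwise $C\le C_1$. By (5), $D(W_x\|Q)$ is constant on $\mathcal S$.

Fix such an $\mathcal S$ and consider the smooth map
$$F(W,P,c)=\big(D(W_x\|PW)-c\big)_{x\in\mathcal S},$$
where $W\in\mathcal O$, $c\in\mathbb R$, and $P$ is a product law with support exactly $\mathcal S$. We claim that $0$ is a regular value of $F$.

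At a zero of $F$, put $Q=PW$. The rows are distinct, so $c>0$. Hence $\ln(W_x/Q)$ is nonconstant for every $x\in\mathcal S$. Suppose $\sum_x\lambda_x\,dF_x=0$ with $\lambda\ne0$, and put $f=\sum_x\lambda_xW_x/Q$. Varying the single row $W_x$ shows that
$$\lambda_x\ln(W_x/Q)-P(x)f\quad\text{is constant on }\mathcal Y,\qquad\text{for every }x\in\mathcal S.$$
Some $\lambda_x$ is nonzero, so $f$ is nonconstant. Then every $\lambda_x$ is nonzero, and all rows $W_x$ with $x\in\mathcal S$ lie in the family $Q_\theta\propto Qe^{\theta f}$.

The derivative of $D(Q_\theta\|Q)$ is $\theta\operatorname{Var}_{Q_\theta}f$, so this function takes the value $c$ at most twice. But there are $|\mathcal S|\ge4$ distinct rows. This contradiction proves the claim.

It follows that $F^{-1}(0)$ is a manifold of dimension
$$\dim\mathcal O+1+\sum_k(|\mathcal S_k|-1)-\prod_k|\mathcal S_k|<\dim\mathcal O.$$
Its projection to $\mathcal O$ has measure zero, and there are finitely many choices of $\mathcal S$. ∎

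## 4. A channel that forces the senders to play a game

Let $G$ be a two-player game with independent uniform questions in $\mathbb Z_m$, answers in $\mathcal A$, and winning predicate $V$. Write $\omega(G)$ for its classical value and $\omega^*(G)$ for its entangled value.

In the game channels of [5,6], the senders choose their own questions, so they can avoid hard ones. We instead derive the questions from the transmitted data by all possible hash functions. Two senders that both transmit at a substantial rate then face nearly uniform questions.

**The channel $W_{G,N}$.** A *test* is a tuple $\tau=(i,j,f,g)$ with $1\le i<j\le K$ and $f,g:[N]\to\mathbb Z_m$. An input of sender $k$ consists of a *payload* $x_k\in[N]$ and an answer $a_{k,\tau}\in\mathcal A$ for every test. The test $\tau$ passes if
$$V\big(f(x_i),g(x_j),a_{i,\tau},a_{j,\tau}\big)=1.$$
The output is $(x_1,\dots,x_K)$ if all tests pass, and $(x_1,\bot,\dots,\bot)$ otherwise.

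For a rational $\delta\in(0,1)$, define
$$\theta=\frac\delta{K^2},\quad\eta=\frac{\theta^2}{16},\quad c=\frac{\theta^2}{2K^2},\quad J=\Big\lceil\frac{36^2m^3}{\theta^2}\Big\rceil,\quad t_0=\Big\lceil\frac K{c\delta}\Big\rceil,\quad b=2t_0\log(m|\mathcal A|).$$
Note that $\eta$ does not depend on $G$. Choose $N$ so that
$$\delta\log N\ge\max\{2K(J+2),\,K(b+1)\}.\tag{6}$$

**Proposition 6.** The channel $W_{G,N}$ has $C\ge\log N$, and:

1. if $\omega^*(G)=1$, then $C_E\ge K\log N$;
2. if $\omega^*(G)\le\eta$, then $C_A\le(1+3\delta)\log N$;
3. if $\omega(G)\le\eta$, then $C\le(1+3\delta)\log N$.

The first payload always arrives, so $C\ge\log N$. For part 1, the senders choose independent uniform payloads and answer each test with a separate copy of a nearly perfect strategy. All tests pass with probability arbitrarily close to 1. The induced MAC on payloads therefore has sum capacity at least $K\log N-o(1)$.

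The rest of this section proves parts 2 and 3 together.

### 4.1 From entropy to a local projector

A *configuration* is a unit vector $\psi$ on $A_1\otimes\dots\otimes A_K\otimes B$, together with a projective measurement on each $A_k$ whose outcome is an input of sender $k$. In part 2, every configuration is called *admissible*. In part 3, only those with $\psi$ a product vector are admissible.

Let $E_k$ consist of all tensor factors other than $A_k$. From now on $X_k$ denotes the payload. Define
$$\Phi(\psi)=\sum_kH(X_k|E_k)\in[0,K\log N],$$
where the $k$-th term is evaluated after measuring $X_k$ only.

Let $\rho$ be the marginal on $A_k$, let $\{P_x\}$ be the payload projectors, and put $\Delta(\cdot)=\sum_xP_x(\cdot)P_x$. Since $\psi$ is pure,
$$H(X_k|E_k)=S(\Delta\rho)-S(\rho)=D(\rho\|\Delta\rho).\tag{7}$$

**Lemma 7.** There is a projector $T$ on $A_k$ with
$$\operatorname{tr}T\rho\ge\frac{D(\rho\|\Delta\rho)-J-2}{\log N}\qquad\text{and}\qquad\operatorname{tr}\big[T\,\Delta(T\rho T)\big]\le\frac{18}J.$$

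*Proof.* Put $\sigma=\Delta\rho$ and $e(\gamma)=\operatorname{tr}(\rho-\gamma\sigma)_+$. The function $e$ is nonincreasing, with values in $[0,1]$. It vanishes for $\gamma\ge N$, by the pinching inequality $\rho\le N\sigma$.

By telescoping, some $L\in\{2,4,\dots,2^J\}$ has $e(L/2)-e(L)\le1/J$. Let $T$ project onto the positive part of $\rho-L\sigma$. Since
$$e(L/2)\ge\operatorname{tr}T(\rho-\tfrac L2\sigma)=e(L)+\tfrac L2\operatorname{tr}T\sigma,$$
we have $L\operatorname{tr}T\sigma\le2/J$.

Frenkel's integral formula [16], in the form given in [17], states that
$$(\ln2)\,D(\rho\|\sigma)=\int_1^\infty\Big(\frac{\operatorname{tr}(\rho-\gamma\sigma)_+}\gamma+\frac{\operatorname{tr}(\sigma-\gamma\rho)_+}{\gamma^2}\Big)d\gamma.$$
The right side is at most $\ln L+e(L)\ln N+1$. Since $\operatorname{tr}T\rho\ge e(L)$, the first claim follows.

For the second claim, let $U=\sum_x\epsilon_xP_x$ with independent uniform signs. Then $\mathbb E\,U(\cdot)U^\dagger=\Delta$, and $U$ commutes with $\sigma$. Write $\|M\|_\rho^2=\operatorname{tr}M\rho M^\dagger$, likewise for $\sigma$, and put $T^\perp=I-T$.

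By the definition of $T$, we have $T^\perp\rho T^\perp\le L\,T^\perp\sigma T^\perp$. Hence
$$\|TUT^\perp\|_\rho\le\sqrt L\,\|TUT^\perp\|_\sigma\le\sqrt L\,\big(\|TU\|_\sigma+\|TUT\|_\sigma\big)\le2\sqrt{L\operatorname{tr}T\sigma}.$$
Also $\mathbb E\|TU\|_\rho^2=\operatorname{tr}T\sigma$. Apply the triangle inequality to $TUT=TU-TUT^\perp$ to get
$$\operatorname{tr}\big[T\Delta(T\rho T)\big]=\mathbb E\|TUT\|_\rho^2\le9L\operatorname{tr}T\sigma\le18/J.\qquad∎$$

### 4.2 High entropy makes a random test fail

To *run* the test $\tau=(i,j,f,g)$, senders $i$ and $j$ perform the coarse-grained projective measurements that reveal only $(f(x_i),a_{i,\tau})$ and $(g(x_j),a_{j,\tau})$. Starting from an admissible configuration, each resulting vector is again admissible, with the same input measurements.

**Lemma 8.** Assume the hypothesis of part 2 or part 3. If an admissible configuration has $\Phi(\psi)>(1+\delta)\log N$, then a uniformly random test fails with probability at least $c$.

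*Proof.* Take projectors $T_k$ from Lemma 7. By (6) and (7), $\sum_k\langle\psi|T_k|\psi\rangle\ge1+\delta/2$. The $T_k$ commute, so $\sum_kT_k-I\le\sum_{i<j}T_iT_j$. Hence for some $i<j$, the vector $\varphi=T_iT_j\psi$ satisfies $\|\varphi\|^2\ge\theta$.

Fix $f$ and $g$. Let $\Pi_u$ be the projector on $A_i$ for the event $f(x_i)=u$. With $\zeta=e^{2\pi\mathrm i/m}$, put
$$U_s=\sum_u\zeta^{su}\Pi_u,\qquad\alpha_f=\sum_{s\in\mathbb Z_m\setminus\{0\}}\|T_iU_sT_i\psi\|.$$
For uniform $f$ and $s\ne0$, we have $\mathbb E_fU_s(\cdot)U_s^\dagger=\Delta$. Lemma 7 therefore gives $\mathbb E_f\alpha_f\le m\sqrt{18/J}$.

We next replace conditioning on a question by a local unitary, in the spirit of [18]. Let $O_u=\sqrt m\,\Pi_uT_i$, with polar decomposition $O_u=R_u|O_u|$ and $R_u$ unitary on $A_i$. Fourier inversion gives
$$|O_u|^2=T_i+\sum_{s\ne0}\zeta^{-su}T_iU_sT_i.$$
Since $|t-1|\le|t^2-1|$ for $t\ge0$,
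$$\|(O_u-R_u)\varphi\|\le\|(|O_u|-I)T_i\psi\|\le\|(|O_u|^2-I)T_i\psi\|\le\alpha_f.$$
Define $\Pi'_v,O'_v,R'_v,\alpha'_g$ in the same way for sender $j$. As $\|O'_v\|\le\sqrt m$,
$$\|(O_uO'_v-R_uR'_v)\varphi\|\le\sqrt m\,\alpha_f+\alpha'_g.\tag{8}$$

Let $\Omega_{uv}$ project onto the pairs of answers to $\tau=(i,j,f,g)$ that win on questions $(u,v)$. The projector for passing $\tau$ is $\Omega=\sum_{u,v}\Omega_{uv}\Pi_u\Pi'_v$. Since $O_uO'_v\varphi=m\,\Pi_u\Pi'_v\varphi$,
$$\|\Omega\varphi\|^2=\mathbb E_{u,v}\|\Omega_{uv}O_uO'_v\varphi\|^2,$$
with $u,v$ independent and uniform.

Consider the following strategy for $G$. The players share $\varphi/\|\varphi\|$. On questions $u$ and $v$, they apply $R_u$ and $R'_v$, and then measure their answers to $\tau$. In part 3 the shared state is a product, so the strategy is classical. In both cases,
$$\mathbb E_{u,v}\|\Omega_{uv}R_uR'_v\varphi\|^2\le\eta.$$
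By (8), $\|\Omega\varphi\|\le\sqrt\eta+\sqrt m\,\alpha_f+\alpha'_g$. Averaging over $f$ and $g$,
$$\mathbb E_{f,g}\|\Omega\varphi\|\le\sqrt\eta+9m^{3/2}/\sqrt J\le\theta/2.$$

Finally,
$$\theta\le\|\varphi\|^2=\langle\psi|\varphi\rangle\le\|\Omega\varphi\|+\|(I-\Omega)\psi\|.$$
By Jensen's inequality, $\mathbb E_{f,g}\|(I-\Omega)\psi\|^2\ge\theta^2/4$. A uniform test uses the pair $(i,j)$ with probability at least $2/K^2$, which gives the bound $c$. ∎

Running a list of tests gives a transcript $Z$ of questions and answers, and a normalized vector $\psi_Z$. Call $Z$ *passing* if all tests on the list pass.

**Lemma 9.** Under the same hypothesis, every admissible configuration has a fixed list of fewer than $t_0$ tests for which
$$\Pr\big[Z\text{ is passing and }\Phi(\psi_Z)>(1+\delta)\log N\big]\le\delta/K.$$

*Proof.* Run independent uniform tests in sequence, and let $\beta_t$ be the probability of the displayed event after $t$ tests. By Lemma 8, the first failure occurs at step $t+1$ with probability at least $c\beta_t$. Thus $\sum_{t=0}^{t_0-1}\beta_t\le1/c$, and some $t<t_0$ has $\beta_t\le\delta/K$. Fix a list of $t$ tests that does no worse than the average. ∎

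### 4.3 The converse for arbitrary codes

Take a code of length $n$ with messages $M_k$ and receiver system $B$. Purify the shared state into $B$. Add to each $A_k$ a message register in uniform superposition and a Naimark ancilla. Then $M_k$ and the input word are the outcome of a single projective measurement on $A_k$, and $M_k$ is independent of $E_k$. For an unassisted code, the global vector is a product.

For each time $\ell$, the measurements of the $\ell$-th inputs form an admissible configuration. Take its list from Lemma 9. The transcript $Z_\ell$ takes at most $2^b$ values. Define
$$\tilde X_{k,\ell}=\begin{cases}X_{k,\ell}&\text{if }k=1\text{ or }Z_\ell\text{ is passing},\\ \bot&\text{otherwise.}\end{cases}$$
Let $h_{k,\ell}=H(\tilde X_{k,\ell}|Z_\ell E_k)$, evaluated when only $Z_\ell$ and $X_{k,\ell}$ have been measured.

In $\sum_kh_{k,\ell}$, a passing transcript $z$ contributes $\Phi(\psi_z)$, weighted by its probability. Any other transcript contributes at most $\log N$, weighted likewise. Since $\Phi\le K\log N$, Lemma 9 gives
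$$\sum_kh_{k,\ell}\le(1+2\delta)\log N.\tag{9}$$

Fix $k$, and write $Z=(Z_\ell)_\ell$ and $\tilde X_k=(\tilde X_{k,\ell})_\ell$. Let $\Gamma$ be the state in which sender $k$ has made its full measurement, while the other senders have measured only their contributions to $Z$. All measurements of one sender are coarse-grainings of one projective measurement. Completing them on $E_k$ therefore reproduces the true joint state of the messages, the inputs and $B$.

The output $Y_\ell$ is determined by $(\tilde X_{1,\ell},\dots,\tilde X_{K,\ell})$ and one bit recording whether all tests pass at time $\ell$. Data processing gives
$$I(M_k;Y^nB)\le n+I(M_k;Z\tilde X_1\cdots\tilde X_KB)\le n+I(M_k;Z\tilde X_kE_k)_\Gamma.$$
We split the last term by the chain rule and bound the two parts.

First, $I(M_k;ZE_k)_\Gamma\le nb$. The other senders' contributions to $Z$ come from an operation on $E_k$, which is independent of $M_k$. Sender $k$ contributes at most $nb$ classical bits.

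Second,
$$I(M_k;\tilde X_k|ZE_k)_\Gamma\le H(\tilde X_k|ZE_k)_\Gamma\le\sum_\ell H(\tilde X_{k,\ell}|ZE_k)_\Gamma\le\sum_\ell h_{k,\ell}.$$
The first step holds because $\tilde X_k$ is classical, and the second is strong subadditivity. For the third, drop sender $k$'s contributions to the transcripts $Z_{\ell'}$ with $\ell'\ne\ell$. The other senders' contributions to these transcripts come from an operation on $E_k$, which cannot decrease the conditional entropy.

By Fano's inequality, (9) and (6), achievable rates satisfy
$$\sum_kR_k\le K(b+1)+(1+2\delta)\log N\le(1+3\delta)\log N.$$
This proves Proposition 6. ∎

## 5. Proofs of Theorems 3 and 4

*Proof of Theorem 3.* The upper bound is (1). The magic square game $\mathsf{MS}$ has independent uniform questions, classical value $8/9$ and entangled value 1 [19]. By parallel repetition [20], $\omega(\mathsf{MS}^r)\le\eta$ for large $r$, while $\omega^*(\mathsf{MS}^r)=1$. Parts 1 and 3 of Proposition 6 give a channel with $C_E/C\ge K/(1+3\delta)$. Let $\delta\to0$. ∎

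*Proof of Theorem 4.* We use two known results.

- **Ji, Natarajan, Vidick, Wright and Yuen [21].** From a Turing machine one can compute a finite two-player game $G_0$ with $\omega^*(G_0)=1$ if the machine halts, and $\omega^*(G_0)\le1/2$ otherwise.
- **Jain, Pereszlényi and Yao [18].** If a game $G$ has independent questions, answer set $\mathcal A$ and $\omega^*(G)\le1-\gamma$, then $\omega^*(G^r)\le(1-\gamma^3)^{\Omega(r/\log|\mathcal A|)}$, with an absolute implied constant.

Fix a rational $\delta\in(0,1)$ with $3\delta\le\varepsilon$. Pad $G_0$ so that both players have $m_0$ questions and the same answer set. Let $G_1$ ask independent uniform questions, accept automatically on pairs that $G_0$ never asks, and otherwise use the predicate of $G_0$.

If $\omega^*(G_0)=1$, then $\omega^*(G_1)=1$. A strategy that loses $G_1$ with probability $\gamma$ loses on each question pair with probability at most $m_0^2\gamma$. So if the machine does not halt, $\omega^*(G_1)\le1-1/(2m_0^2)$.

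We can therefore compute an $r$ such that $\omega(\mathsf{MS}^r)\le\eta$, and such that $\omega^*(G_1^r)\le\eta$ in the non-halting case. Let $G$ play $G_1^r$ and $\mathsf{MS}^r$ in parallel, requiring both to be won. Its questions are independent and uniform. Moreover:

- $\omega(G)\le\eta$ in all cases;
- $\omega^*(G)=1$ if the machine halts;
- $\omega^*(G)\le\eta$ if it does not.

Compute an $N$ satisfying (6) and output $W_{G,N}$. Proposition 6 gives all three assertions. ∎

## 6. What remains open

We do not determine $C_E$ for the binary adder channel. Theorem 2 and (1) give $1.5099<C_E\le\log3$, and Theorem 4 does not exclude a formula for this particular channel. The channels in Theorem 3 have very large alphabets, and we do not know the largest gain possible with small ones.

## References

1. A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011, Ch. 4.
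2. O. Fawzi and P. Fermé, Multiple-access channel coding with non-signaling correlations, arXiv:2206.10968.
3. Y. Yao and S. A. Jafar, The capacity region of the multiple access channel with non-signaling assistance, arXiv:2608.13860.
4. Y. Yao and S. A. Jafar, Unlocking exponential and unbounded robust gains in Shannon capacity of classical multiple access channels with causal CSIT via quantum entanglement assistance, arXiv:2606.05412.
5. Y. Quek and P. W. Shor, Quantum and superquantum enhancements to two-sender, two-receiver channels, *Phys. Rev. A* 95, 052329 (2017).
6. F. Leditzky, M. A. Alhejji, J. Levin and G. Smith, Playing games with multiple access channels, *Nature Commun.* 11 (2020).
7. A. Seshadri, F. Leditzky, V. Siddhu and G. Smith, On the separation of correlation-assisted sum capacities of multiple access channels, ISIT 2022.
8. U. Pereg, C. Deppe and H. Boche, The multiple-access channel with entangled transmitters, *IEEE Trans. Inf. Theory* 71 (2025).
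9. D. Mestel, Beware of Greeks bearing entanglement? Quantum covert channels, information flow and non-local games, arXiv:2202.02069.
10. A. Bhattacharyya, A. Mehta and Y. Zhao, On the undecidability of quantum channel capacities, arXiv:2601.22471.
11. A. Winter, "Extrinsic" and "intrinsic" data in quantum measurements, *Commun. Math. Phys.* 244 (2004).
12. T. A. Atif, M. Heidari and S. S. Pradhan, Faithful simulation of distributed quantum measurements with applications in distributed rate-distortion theory, *IEEE Trans. Inf. Theory* 68 (2022).
13. J. A. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012), Theorem 1.1.
14. M. A. Alhejji and G. Smith, A tight uniform continuity bound for equivocation, ISIT 2020.
15. P. Noorzad, M. Effros and M. Langberg, The unbounded benefit of encoder cooperation for the k-user MAC, *IEEE Trans. Inf. Theory* 64 (2018).
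16. P. E. Frenkel, Integral formula for quantum relative entropy implies data processing inequality, *Quantum* 7, 1102 (2023).
17. C. Hirche and M. Tomamichel, Quantum Rényi and f-divergences from integral representations, *Commun. Math. Phys.* 405 (2024).
18. R. Jain, A. Pereszlényi and P. Yao, A parallel repetition theorem for entangled two-player one-round games under product distributions, CCC 2014.
19. G. Brassard, A. Broadbent and A. Tapp, Quantum pseudo-telepathy, *Found. Phys.* 35 (2005).
20. R. Raz, A parallel repetition theorem, *SIAM J. Comput.* 27 (1998).
21. Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, MIP\*=RE, arXiv:2001.04383.
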